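\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\title[The block theorem for the Brauer algebra]
{A short proof of the block theorem\\ for the Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05}

\begin{abstract}
We give a short proof of the theorem of Cox, De Visscher and Martin
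that the blocks of the Brauer algebra $B_n(\delta)$ in characteristic
zero are cut out by the orbits of the Weyl group of type $D_n$.
Explicit central elements separate the orbits, and a pole in Weyl's
dimension formula links the weights within an orbit. The same central
elements give the affine linkage principle in odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer algebra $B_n(\delta)$ does for the orthogonal and symplectic
groups what the symmetric group does for the general linear group
\cite{brauer}. Over $\CC$ it is semisimple unless $\delta$ is an
integer \cite{wenzl}. In the integral case its blocks were found by
Cox, De Visscher and Martin \cite{cdm1}, who built on \cite{dwh} and
expressed the answer as a condition on skew diagrams. In
\cite[Theorem 4.2]{cdm2} they put this into geometric form: two simple
modules $L_n(\lambda^T)$ and $L_n(\mu^T)$ share a block precisely when
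$\lambda$ and $\mu$ are conjugate under a shifted action of the Weyl
group $W$ of type $D_n$. They also proved that in odd characteristic
each block lies in an orbit of the affine Weyl group.

The original proof has two parts. Homomorphisms between cell modules
are studied in \cite{cdm1}, using induction, restriction and the
Littlewood--Richardson rule. The resulting condition is then matched
with the orbits of $W$ by a case analysis in \cite{cdm2}. Donkin and
Tange \cite{dt} gave a second proof. They reduce modulo a large prime,
pass to the symplectic group by a Schur functor, and apply a refinement
of the Jantzen sum formula. Related approaches go through Gram
determinants \cite{rs1,rs2} or parabolic category $\mathcal O$
\cite{es}.

In this paper we prove the theorem directly, without using any earlier
result on the blocks or on homomorphisms between cell modules. Apart
from the definition and first properties of the cell modules, we need
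only the classical representation theory of $\Sp_{2r}(\CC)$ and the
lifting of idempotents. There is no induction on $n$, and we never have
to examine the boxes of a Young diagram.

Each direction comes from one calculation. To separate the orbits we
write down central elements whose eigenvalues are the basic invariants
of $W$. The even invariants come from Nazarov's Jucys--Murphy elements
\cite{naz}. These do not suffice when $\delta$ is even (compare
\cite{grs}), so we add an explicit sum of diagrams whose eigenvalue is
the product of the coordinates. To link two weights related by a
reflection, we lift a block idempotent to a formal neighbourhood of
$\delta$, multiply it by a cycle, and close up the strands of the
cycle. On a suitable cell module each of the two weights contributes a
pole, and the other weights in their orbit contribute nothing. The
total is regular, so the block contains both weights or neither.

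Several ingredients are borrowed. Closing strands, and looking at the
zeros of dimension polynomials, is the method of Wenzl \cite{wenzl}.
For one strand our trace formula is well known (see \cite{naz} and
\cite[Proposition 3.2]{mr}), and for a longer cycle it rests on the
Murnaghan--Nakayama rule, studied for Brauer algebras by Ram
\cite{ram}. Lifted idempotents and interpolated central elements were
used by Comes and Ostrik \cite{co} to find the blocks of Deligne's
category for the symmetric groups. As in \cite{dt}, the symplectic
group accounts for the shift and for the transposed labels. What we
have not found elsewhere is the extra central element, and the use of a
cycle to isolate a single reflection.

Section \ref{sec:brauer} fixes notation and lists the classical facts
that we use. In Section \ref{sec:centre} we construct the central
elements, and in Section \ref{sec:trace} we compute the closure of a
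cycle. The block theorem is proved in Section \ref{sec:zero}, and the
linkage principle in Section \ref{sec:p}.

\section{The Brauer algebra and the symplectic group}\label{sec:brauer}

Let $x$ be an indeterminate and $A=\ZZ[\frac12][x]$. The Brauer algebra
$B_n$ is the free $A$-module on the diagrams which join the northern
nodes $1,\ldots,n$ and southern nodes $\bar1,\ldots,\bar n$ in pairs.
To form $dd'$, place $d$ above $d'$ and replace each closed loop by a
factor $x$. We write $s_{ij}$ for the transposition of $i$ and $j$, and
$e_{ij}$ for the diagram with arcs $\{i,j\}$ and $\{\bar i,\bar j\}$
whose other strands are vertical. For $m\le n$ we embed $B_m$ in $B_n$
by adding vertical strands on the right. Given a field $k$ of
characteristic other than $2$ and $\delta\in k$, the specialisation
$x\mapsto\delta$ gives the $k$-algebra $B_n(\delta)$.

Let $\Lambda_n$ be the set of partitions of $n,n-2,n-4,\ldots$, regarded
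as vectors in $\ZZ^n$. For $\lambda\in\Lambda_n$ there is a cell module
$\Delta_n(\lambda^T)$, free over $A$, where $\lambda^T$ is the conjugate
partition. We keep this notation after a change of scalars. Each cell
module for $B_n(\delta)$ lies in a single block, and each simple module
is the head $L_n(\lambda^T)$ of a cell module \cite{gl}. We write
$\lambda\sim\mu$ if $\Delta_n(\lambda^T)$ and $\Delta_n(\mu^T)$ lie in
the same block of $B_n(\delta)$. Working with cell modules allows us to
treat $\delta=0$ along with the other cases.

For $i\ge1$ set
$$\rho_i=1-i-\frac x2 .$$
Let $\rho=(\rho_1,\ldots,\rho_n)$, with value $\rho(\delta)\in k^n$ at
$x=\delta$. The Weyl group $W$ of type $D_n$ consists of the signed
permutations of $n$ coordinates which change an even number of signs.
Its dot action on $k^n$ is
$$w.\lambda=w(\lambda+\rho(\delta))-\rho(\delta).$$
We assume $n\ge2$ when discussing blocks, as otherwise there is only
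one cell module.

Now let $r\ge n$, let $V=\CC^{2r}$ be a symplectic space, and let
$V(\lambda)$ be the simple $\Sp(V)$-module of highest weight $\lambda$.
At $x=-2r$ the vector $(\rho_1,\ldots,\rho_r)=(r,\ldots,2,1)$ is half
the sum of the positive roots of $\Sp(V)$. When working with this group
we give $\lambda+\rho$ all $r$ of its entries, and write
$\epsilon_1,\ldots,\epsilon_r$ for the unit vectors. We need three
classical facts. For the first see \cite{brauer,hw,wenzl} or
\cite[Sections 1 and 2]{dt}, and for the others
\cite[Lectures 24 and 25]{fh}.

\noindent{\bf Duality.} Let $s_{ij}$ act on $V^{\otimes n}$ as minus the
flip of the factors $i$ and $j$, and let $e_{ij}$ act as $-2r$ times the
equivariant projection of these two factors onto their invariant line.
This identifies $B_n(-2r)$ with $\End_{\Sp(V)}(V^{\otimes n})$, and
\begin{equation}\label{duality}
V^{\otimes n}\cong\bigoplus_{\lambda\in\Lambda_n}
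V(\lambda)\otimes\Delta_n(\lambda^T).
\end{equation}
Over $\QQ(x)$ the algebra $B_n$ is split semisimple, and its simple
modules are the cell modules.

\noindent{\bf Weyl's formulas.} For $\xi\in\ZZ^r$ and $g\in\Sp(V)$ with
eigenvalues $y_1^{\pm1},\ldots,y_r^{\pm1}$, let $\chi_\xi(g)$ be the
Laurent polynomial
$$\det\bigl(y_j^{\xi_i}-y_j^{-\xi_i}\bigr)\big/
\det\bigl(y_j^{\rho_i}-y_j^{-\rho_i}\bigr).$$
It is alternating in $\xi$ under signed permutations, and
$\chi_{\lambda+\rho}$ is the character of $V(\lambda)$. Up to a non-zero
factor depending only on $r$, the value $\chi_\xi(1)$ is
\begin{equation}\label{dim}
\prod_i\xi_i\prod_{i<l}(\xi_i^2-\xi_l^2).
\end{equation}
Multiplying the numerator of $\chi_\xi$ by $\sum_j(y_j^h+y_j^{-h})$
gives
\begin{equation}\label{mn}
\chi_\xi(g)\tr(g^h|V)=\sum_{i=1}^r
\bigl(\chi_{\xi+h\epsilon_i}(g)+\chi_{\xi-h\epsilon_i}(g)\bigr).
\end{equation}
In particular $V(\lambda)\otimes V$ is the direct sum of those
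$V(\lambda\pm\epsilon_i)$ for which $\lambda\pm\epsilon_i$ is a
partition.

\noindent{\bf The Casimir element.} Suitably normalised, the quadratic
Casimir element acts on $V(\lambda)$ as the scalar
$\sum_i\bigl((\lambda_i+\rho_i)^2-\rho_i^2\bigr)$.

A rational function of $x$ is determined by its values at $x=-2r$ for
large $r$. By (\ref{duality}), a formula for the action of an element of
$B_n\otimes\QQ(x)$ on a cell module may therefore be checked on
$V^{\otimes n}$ for large $r$.

\section{Central elements and the Weyl group of type $D$}
\label{sec:centre}

For $1\le m\le n$ define the Jucys--Murphy element
$$J_m=\rho_1+\sum_{j<m}(e_{jm}-s_{jm}).$$
Apart from the normalisation, this definition and the next lemma are due
to Nazarov \cite{naz}.

Decomposing $V^{\otimes n}$ one factor at a time writes it as a direct
sum of submodules $V_P\cong V(\lambda^{(n)})$. Here $P$ runs over the
sequences of partitions
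$(\emptyset=\lambda^{(0)},\lambda^{(1)},\ldots,\lambda^{(n)})$ in which
each step adds or removes one box. Only the first $n$ rows are ever
involved.

\begin{lem}\label{jm}
Let $r$ be large, and suppose that step $m$ of $P$ changes an entry of
$\lambda^{(m-1)}+\rho$ from $a$ to $a'=a\pm1$. Then $J_m$ and $J_m+1$
act on $V_P$ as $\pm a$ and $\pm a'$, with this same sign.
\end{lem}

\begin{proof}
The Casimir element acts on $V$ as $2r+1=1-x$. Hence it acts on
$V^{\otimes m}$ as $m(1-x)+2\sum_{j<l\le m}\kappa_{jl}$, where
$\kappa_{jl}$ is a fixed endomorphism $\kappa$ of $V\otimes V$ applied
to the factors $j$ and $l$. Taking $m=2$, we find that $\kappa$ acts on
the summands $V(2)$, $V(1,1)$ and $V(\emptyset)$ as $1$, $-1$ and $x-1$.
So $\kappa=e_{12}-s_{12}$, and the Casimir element acts on
$V^{\otimes m}$ as $\sum_{l\le m}(2J_l+1)$. Subtracting the same
statement for $m-1$ shows that $2J_m+1$ acts on $V_P$ as
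$a'^2-a^2=\pm2a+1$.
\end{proof}

For $S\subseteq\{1,\ldots,n\}$ let $D_S$ be the sum of all diagrams in
which $i$ is joined to $\bar i$ for every $i\notin S$. Thus $D_S=1$ if
$|S|\le1$, and $D_{\{i,j\}}=1+s_{ij}+e_{ij}$. In $B_n\otimes\QQ(x)$ set
$$H_m=\sum_{S\subseteq\{1,\ldots,m\}}
\frac{D_S}{\rho_1\rho_2\cdots\rho_{|S|}},\qquad H_0=1.$$

\begin{lem}\label{rec}
For $1\le m\le n$ we have $H_mJ_m=H_{m-1}(J_m+1)$.
\end{lem}

\begin{proof}
Let $T\subseteq\{1,\ldots,m-1\}$, and put $T^+=T\cup\{m\}$ and $t=|T|$.
For $j\in T$ let $E_{T,j}$ (respectively $F_{T,j}$) be the sum of the
diagrams in $D_{T^+}$ which join $\bar m$ to $\bar j$ (respectively to
$j$). Sorting diagrams by the partner of $\bar m$ gives
\begin{equation}\label{sort}
D_{T^+}=D_T+\sum_{j\in T}(E_{T,j}+F_{T,j}).
\end{equation}
If $j\in T$ then
$$D_{T^+}s_{jm}=D_{T^+}\qquad\text{and}\qquad
D_{T^+}e_{jm}=(x+2t)E_{T,j}.$$
Indeed, a diagram in $E_{T,j}$ has $t$ edges besides
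$\{\bar j,\bar m\}$ on the nodes labelled by $T^+$. It arises from
itself, together with a loop, and from the $2t$ diagrams obtained by
cutting one of these edges and joining the two ends to $\bar j$ and
$\bar m$. If $j<m$ and $j\notin T$ then strand $j$ is vertical in
$D_{T^+}$, and so
$$D_{T^+}s_{jm}=F_{T\cup\{j\},j}\qquad\text{and}\qquad
D_{T^+}e_{jm}=E_{T\cup\{j\},j}.$$
As $\rho_1-t=\rho_{t+1}$ and $x+2t=-2\rho_{t+1}$, we obtain
$$D_{T^+}J_m=\rho_{t+1}\Bigl(D_{T^+}-2\sum_{j\in T}E_{T,j}\Bigr)
+\sum_{j<m,\ j\notin T}
\bigl(E_{T\cup\{j\},j}-F_{T\cup\{j\},j}\bigr).$$
Divide by $\rho_1\cdots\rho_{t+1}$, sum over $T$, and reindex the last
sum by $T\cup\{j\}$. The result is
$$(H_m-H_{m-1})J_m=\sum_T\frac1{\rho_1\cdots\rho_{|T|}}
\Bigl(D_{T^+}-\sum_{j\in T}(E_{T,j}+F_{T,j})\Bigr),$$
which equals $H_{m-1}$ by (\ref{sort}).
\end{proof}

We now define $\Omega\in B_n$ and a power series $C(u)\in B_n[[u]]$ by
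\begin{align*}
\Omega&=\rho_1\cdots\rho_nH_n
=\sum_{S\subseteq\{1,\ldots,n\}}\rho_{|S|+1}\cdots\rho_n\,D_S,\\
C(u)&=\prod_{i=1}^n(1+u\rho_i^2)
\prod_{m=1}^n\frac{1+u(J_m+1)^2}{1+uJ_m^2}.
\end{align*}

\begin{prop}\label{central}
The element $\Omega$ and the coefficients of $C(u)$ are central in
$B_n$. On $\Delta_n(\lambda^T)$, the elements $\Omega$ and $C(u)$ act
respectively as
$$\prod_{i=1}^n(\lambda_i+\rho_i)\qquad\text{and}\qquad
\prod_{i=1}^n\bigl(1+u(\lambda_i+\rho_i)^2\bigr).$$
\end{prop}

\begin{proof}
Let $r$ be large and let $P$ end at $\lambda$. In the notation of
Lemma \ref{jm} we have $a\ge1$, so $J_m$ is invertible on $V_P$. By
Lemma \ref{rec}, $H_n$ acts on $V_P$ as $\prod_m(J_m+1)J_m^{-1}$. Step
$m$ contributes $a'/a$ to this product, and $(1+ua'^2)/(1+ua^2)$ to
$C(u)$. Both products telescope, since the $i$th entry starts at
$\rho_i$ and ends at $\lambda_i+\rho_i$. This gives the stated scalars.
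An element acting as a scalar on every cell module is central, because
$B_n\otimes\QQ(x)$ is semisimple.
\end{proof}

\begin{thm}\label{necessary}
Let $k$ be a field of characteristic other than $2$, let $\delta\in k$,
and let $\lambda,\mu\in\Lambda_n$. If $\lambda\sim\mu$ then
$\mu\in W.\lambda$ in $k^n$.
\end{thm}

\begin{proof}
The elements in Proposition \ref{central} specialise to central
elements of $B_n(\delta)$, and a central element cannot act by two
different scalars on modules in one block. From $C(u)$ we see that the
entries of $\lambda+\rho(\delta)$ and of $\mu+\rho(\delta)$ have the
same multiset of squares. So these two vectors differ by a signed
permutation. If some entry is zero then the number of sign changes can
be made even. If not, then it is even already, since by $\Omega$ the
two products of entries are equal.
\end{proof}

\begin{example}
Take $n=\delta=2$. The cell modules for $\lambda=\emptyset$ and
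$\lambda=(2)$ are one-dimensional, and on both of them $J_1=-1$ and
$J_2=0$. So no polynomial in the Jucys--Murphy elements tells them
apart. However, $\Omega=s_{12}+e_{12}-1$ acts on them as $2$ and $-2$.
\end{example}

\begin{rem}
The following observations explain the choice of $\Omega$, but are not
used. For $x=N\geq n$, the element $H_n$ acts on $(\CC^N)^{\otimes n}$
as the average of the reflections in the compact group ${\rm O}(N)$.
The eigenvalue of $\Omega$ has the form of that of the Pfaffian Casimir
element of $\mathfrak{so}_{2n}$, as skew Howe duality would suggest.
Modulo diagrams with arcs, the formula for this eigenvalue becomes a
Capelli-type identity for the symmetric group (compare \cite{oo}).
\end{rem}

\section{The closure of a cycle}\label{sec:trace}

Fix $1\le h\le n$. Let $\gamma\in B_n$ be the cycle
$(n-h+1,\ldots,n)$. Let
$$\cl:B_n\longrightarrow B_{n-h}$$
be the $A$-linear map which joins $i$ to $\bar i$ for all $i>n-h$,
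replacing each loop by $x$. It is a map of $B_{n-h}$-bimodules.

On $V^{\otimes n}$ the map $\cl$ is $(-1)^h$ times the partial trace
over the last $h$ factors. It is enough to see this for $h=1$. In that
case $B_n$ is generated as a bimodule by $1$, $s_{n-1,n}$ and
$e_{n-1,n}$. The closures of these elements are $x,1,1$, and their
partial traces are $2r,-1,-1$.

For $\eta\in\Lambda_n$ let $z_\eta$ be the primitive central idempotent
of $B_n\otimes\QQ(x)$ belonging to $\Delta_n(\eta^T)$. Fix
$\nu\in\Lambda_{n-h}$. As $z_\eta\gamma$ commutes with $B_{n-h}$, its
closure $\cl(z_\eta\gamma)$ is central, and so acts on
$\Delta_{n-h}(\nu^T)$ as a scalar $\theta_\eta\in\QQ(x)$.

\begin{prop}\label{trace}
Write $\xi=\nu+\rho$, a vector with $n$ entries.

{\rm(i)} If $\eta\ne\nu$ and $\theta_\eta\ne0$, then $\eta+\rho$ is a
rearrangement of $\xi\pm h\epsilon_i$ for some $i\le n$.

{\rm(ii)} If $\eta+\rho$ is a rearrangement of $\xi+h\epsilon_i$, then
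there is a non-zero $c\in\QQ$ such that
$$\theta_\eta=c\,\prod_{j=1}^h(\xi_i+j+\rho_{n+1})
\prod_{l\le n,\ l\ne i}\frac{\xi_i+h+\xi_l}{\xi_i+\xi_l}.$$
\end{prop}

\begin{proof}
Let $x=-2r$ with $r$ large. Then $z_\eta$ is the projection onto the
$V(\eta)$-isotypic component of $V^{\otimes n}$, and
$\gamma=(-1)^{h-1}\tau$, where $\tau$ permutes the last $h$ factors
cyclically. Choose a copy of $V(\nu)$ in $V^{\otimes(n-h)}$ and put
$M=V(\nu)\otimes V^{\otimes h}$. This submodule is stable under
$z_\eta$ and $\tau$. Let $\tau_\eta$ be the trace of $\tau$ on
$\Hom_{\Sp(V)}(V(\eta),M)$. Computing the traces of $z_\eta\tau$ and of
$g\tau$ on $M$ in two ways gives
\begin{align}
-\theta_\eta\dim V(\nu)&=\tau_\eta\dim V(\eta),\label{t1}\\
\chi_\xi(g)\tr(g^h|V)&=\sum_{\eta\in\Lambda_n}\tau_\eta\,
\chi_{\eta+\rho}(g).\label{t2}
\end{align}

Compare (\ref{t2}) with (\ref{mn}). For $r\ge n+h$ the numbers
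$1,\ldots,h$ all occur among the $r$ entries of $\xi$. Hence a term of
(\ref{mn}) with $\xi_i-h\le0$ is either zero or $-\chi_\xi$. Any other
non-zero term is $\pm\chi_{\eta+\rho}$, where $\eta+\rho$ is the
decreasing rearrangement of $\xi\pm h\epsilon_i$. Such an $\eta$
determines both $i$ and the direction of the move. If $\eta$ has at most
$n$ parts then $i\le n$, as $\eta+\rho$ and $\xi$ share their last $r-n$
entries. This proves (i).

In case (ii) the same comparison gives
$\tau_\eta\chi_{\eta+\rho}=\chi_{\xi+h\epsilon_i}$. So by (\ref{t1}) and
(\ref{dim}),
$$-\theta_\eta=\frac{\chi_{\xi+h\epsilon_i}(1)}{\chi_\xi(1)}
=\frac{\xi_i+h}{\xi_i}\prod_{l\le r,\ l\ne i}
\frac{(\xi_i+h-\xi_l)(\xi_i+h+\xi_l)}{(\xi_i-\xi_l)(\xi_i+\xi_l)}.$$
The entries $\xi_l$ with $l>n$ are $q,\ldots,2,1$, where
$q=r-n=\rho_{n+1}$. Together with the first factor, they contribute
$$\prod_{j=-q}^{q}\frac{\xi_i+h+j}{\xi_i+j}
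=\prod_{j=1}^h\frac{\xi_i+j+q}{\xi_i+j-q-1}.$$
The denominators on the right are the positive integers $\nu_i+n-i+j$.
For $l\le n$ with $l\neq i$, the differences $\xi_i+h-\xi_l$ and
$\xi_i-\xi_l$ are non-zero integers. None of these integers depends on
$r$, and the factors that remain are those in (ii).
\end{proof}

\section{The blocks in characteristic zero}\label{sec:zero}

In this section $k$ has characteristic zero. Suppose first that
$\delta\in\ZZ$, and write $X(\lambda)$ for the set of entries of
$\lambda+\rho(\delta)$. The map $\lambda\mapsto X(\lambda)$ is a
bijection from the partitions with at most $n$ parts to the $n$-element
subsets of $\rho_n(\delta)+\ZZ_{\ge0}$. The sum of the elements of
$X(\lambda)$ is $|\lambda|$ plus a constant, and the sum of any two of
them is an integer.

\begin{prop}\label{link}
Let $\delta\in\ZZ$ and $\lambda,\mu\in\Lambda_n$. Suppose that
$$X(\lambda)=Z\sqcup\{a,b\}\qquad\text{and}\qquad
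X(\mu)=Z\sqcup\{-a,-b\},$$
where $b>|a|$. Then $\lambda\sim\mu$.
\end{prop}

\begin{proof}
Put $h=a+b$, a positive integer, and define a partition $\nu$ by
$$X(\nu)=Z\sqcup\{-b,b\}.$$
Then $|\nu|=|\lambda|-h$, so $\nu\in\Lambda_{n-h}$. We use the notation
of Section \ref{sec:trace} for this $h$ and $\nu$.

Let $R=k[[x-\delta]]$. As $R$ is complete, the idempotent of the block
of $\Delta_n(\lambda^T)$ lifts to an idempotent $z\in B_n\otimes R$.
This lift is central, because the summands $z(B_n\otimes R)(1-z)$ and
$(1-z)(B_n\otimes R)z$ vanish modulo $x-\delta$ and hence are zero. It
acts on each cell module as $0$ or $1$, and reduction modulo $x-\delta$
shows which. So $z=\sum_{\eta\sim\lambda}z_\eta$ over the fraction field
of $R$. Since $\cl(z\gamma)$ lies in $B_{n-h}\otimes R$, we conclude
that
\begin{equation}\label{regular}
\sum_{\eta\sim\lambda}\theta_\eta\quad\text{has no pole at }x=\delta.
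\end{equation}

We claim that only $\lambda$ and $\mu$ can contribute to this sum. Let
$\eta\sim\lambda$ with $\theta_\eta\ne0$. By Theorem \ref{necessary},
the multiset of absolute values of $X(\eta)$ is obtained from that of
$X(\nu)$ by replacing one copy of $b$ with $|a|$. In particular
$\eta\neq\nu$. By Proposition \ref{trace}(i), $X(\eta)$ is obtained from
$X(\nu)$ by moving a single element a distance $h$. This element must be
$\pm b$, and its absolute value must decrease. So the move is
$-b\mapsto a$ or $b\mapsto-a$, which gives $\eta=\lambda$ or $\eta=\mu$.

Finally, $\theta_\lambda$ does have a pole at $x=\delta$. To see this,
apply Proposition \ref{trace}(ii), where $\xi_i$ is the entry whose
value at $x=\delta$ is $-b$. At $x=\delta$ the other entries $\xi_l$ run
through $Z\cup\{b\}$. The denominator $\xi_i+\xi_l$ vanishes for
$\xi_l=b$. The numerators $a+\xi_l$ do not vanish, as $-a\notin Z$ and
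$a+b>0$. Nor do the factors $\xi_i+j+\rho_{n+1}$: they are at most
$a+\rho_{n+1}(\delta)$, which is negative because
$-a\ge\rho_n(\delta)$.

If $\mu\not\sim\lambda$ then the sum in (\ref{regular}) would be
$\theta_\lambda$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $k$ be a field of characteristic zero, let $\delta\in k$, and let
$\lambda,\mu\in\Lambda_n$. Then $\lambda\sim\mu$ if and only if
$\mu\in W.\lambda$. In particular, the simple modules $L_n(\lambda^T)$
and $L_n(\mu^T)$ share a block of $B_n(\delta)$ exactly when
$\mu\in W.\lambda$.
\end{thm}

\begin{proof}
One direction is Theorem \ref{necessary}. For the other, suppose that
$\mu\in W.\lambda$. If $\delta\notin\ZZ$ then no entry of
$\mu+\rho(\delta)$ is the negative of an entry of
$\lambda+\rho(\delta)$. The two vectors are then rearrangements of each
other, which forces $\mu=\lambda$. So we may assume that
$\delta\in\ZZ$.

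The sets $X(\lambda)$ and $X(\mu)$ have the same multiset of absolute
values. Taking $Z$ to be their intersection, we can therefore write
\begin{equation}\label{flip}
X(\lambda)=Z\sqcup N\qquad\text{and}\qquad X(\mu)=Z\sqcup(-N),
\end{equation}
where no two distinct elements of $N$ have sum zero. We can also arrange
that $|N|$ is even. If $0\notin X(\lambda)$ this is automatic, since $W$
preserves the product of the entries. Otherwise we move $0$ from $Z$ to
$N$ if necessary.

We now show by induction on $|N|$ that any $\lambda,\mu\in\Lambda_n$
related in this way satisfy $\lambda\sim\mu$. If $N$ is empty then
$\lambda=\mu$. Otherwise choose two elements $a,b$ of $N$.
Interchanging $\lambda$ and $\mu$ if necessary, we may assume that
$a+b>0$, and we name the elements so that $b>|a|$. Replacing $a,b$ by
$-a,-b$ in $X(\lambda)$ gives an $n$-element subset of
$X(\lambda)\cup X(\mu)$. This is $X(\lambda')$ for a partition
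$\lambda'$ with $|\lambda'|=|\lambda|-2(a+b)$, so
$\lambda'\in\Lambda_n$. Proposition \ref{link} gives
$\lambda\sim\lambda'$. The pair $\lambda',\mu$ satisfies (\ref{flip})
with $N\setminus\{a,b\}$ in place of $N$, so $\lambda'\sim\mu$ by
induction.
\end{proof}

\begin{example}
Take $n=4$ and $\delta=1$, with $\lambda=(2,2)$ and $\mu=\emptyset$. In
Proposition \ref{link} we have $a=\frac12$ and $b=\frac32$, so $h=2$ and
$\nu=(2)$. From (\ref{t1}) we find
$$\theta_\lambda=-\frac{(x+1)(x+2)(x-3)}{6(x-1)}\qquad\text{and}\qquad
\theta_\mu=-\frac{2}{x(x-1)}.$$
The residues at $x=1$ are $2$ and $-2$. Neither function is regular
there, but their sum is, as (\ref{regular}) requires.
\end{example}

\section{Linkage in characteristic $p$}\label{sec:p}

Theorem \ref{necessary} holds in every odd characteristic. It remains
only to restate it in the affine form given in \cite[Section 6]{cdm2}.

Let $p$ be an odd prime and $\delta\in\ZZ$. The root lattice $Q$ of type
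$D_n$ consists of the vectors in $\ZZ^n$ whose entries have even sum.
The affine Weyl group $W_p$ is generated by $W$ and the translations by
$pQ$, and has a dot action on $\ZZ^n$ defined by the same formula as
before.

\begin{cor}
Let $k$ have characteristic $p>2$, and let $\lambda,\mu\in\Lambda_n$. If
$\lambda\sim\mu$ then $\mu\in W_p.\lambda$. In particular this holds if
there is a non-zero homomorphism from $\Delta_n(\lambda^T)$ to a
quotient of $\Delta_n(\mu^T)$.
\end{cor}

\begin{proof}
By Theorem \ref{necessary} there is some $w\in W$ with
$\mu-w.\lambda\in p\ZZ^n$. Now $w$ negates an even number of the entries
of $\lambda+\rho(\delta)$, and any two of these entries have integral
sum. Hence $w.\lambda-\lambda\in Q$. Also $\mu-\lambda\in Q$, because
$|\lambda|\equiv|\mu|$ modulo $2$. Thus $\mu-w.\lambda$ lies in
$p\ZZ^n\cap Q$, which is $pQ$ as $p$ is odd.
\end{proof}

The converse fails in general, as is shown in \cite[Section 7]{cdm2}.

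\end{document}
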